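\documentclass{amsart}

\usepackage{amsmath, amssymb, mathtools}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\capa}{\operatorname{cap}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[A martingale proof for the Coulomb gas on a Jordan curve]{A martingale proof of the partition function asymptotics for the Coulomb gas on a Jordan curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

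\begin{abstract}
We give a short proof of the asymptotic formula of Courteaut and Johansson for the partition function, with a linear statistic, of a Coulomb gas on a Jordan curve at any inverse temperature $\beta>0$. The power sums of the Circular $\beta$-Ensemble are conditional expectations of Gaussian variables, up to a remainder with a deterministic bound. Jensen's inequality then reduces the formula to a Gaussian integral. The proof applies to $C^{3+\alpha}$ curves and $C^{1+\alpha}$ test functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma$ be a Jordan curve in the complex plane and let $\beta>0$. The Coulomb gas on $\gamma$ at inverse temperature $\beta$ consists of $n$ random points of $\gamma$, with density proportional to $\prod_{\mu<\nu}|z_\mu-z_\nu|^\beta$ with respect to arclength. For $g\colon\gamma\to\C$ put
\begin{equation}\label{eq:D}
D_n^\beta[e^g]=\frac1{n!}\int_{\gamma^n}\prod_{1\le\mu<\nu\le n}|z_\mu-z_\nu|^\beta\prod_{\mu=1}^n e^{g(z_\mu)}\,|\d z_\mu|.
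\end{equation}
The \emph{partition function} is $Z_{n,\beta}(\gamma)=D_n^\beta[1]$. On the unit circle $\T$ the gas is the Circular $\beta$-Ensemble (C$\beta$E), and $Z_{n,\beta}(\T)$ is an explicit Selberg integral.

For $\beta=2$, Johansson found the asymptotics of $D_n^\beta[e^g]/D_n^\beta[1]$ in \cite{Joh88}, and those of $D_n^\beta[e^g]$ in \cite{Joh22}. The second paper conjectures a formula for all $\beta$, which Wiegmann and Zabrodin \cite{WZ} also obtained by a physical argument. Courteaut and Johansson \cite{CJ} proved it for $C^{12+\alpha}$ curves and $g\in C^{4+\epsilon}$. Their proof localizes the gas near the Fekete points, changes variables by means of a singular integral equation, and integrates the resulting estimates along a deformation of the curve. Our purpose is to give a proof that needs none of these steps.

We keep the notation of \cite{CJ}. Let $\phi$ map $\{|z|>1\}$ conformally onto the exterior of $\gamma$, with $\phi(z)/z\to\capa(\gamma)>0$ as $z\to\infty$. The \emph{Grunsky coefficients} $a_{kl}$ are defined by
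\begin{equation}\label{eq:Grunsky}
\log\frac{\phi(z)-\phi(w)}{z-w}=\log\capa(\gamma)-\sum_{k,l\ge1}a_{kl}z^{-k}w^{-l},\qquad |z|,|w|>1.
\end{equation}
The \emph{Grunsky operator} is $B=(\sqrt{kl}\,a_{kl})_{k,l\ge1}$. Its real form is the symmetric operator
\[
K=\begin{pmatrix}\Re B&\Im B\\ \Im B&-\Re B\end{pmatrix}
\]
on $\ell_2\oplus\ell_2$, where real and imaginary parts are taken entrywise. Write
\[
G(\theta)=g(\phi(e^{\i\theta}))=\frac{a_0}2+\sum_{k\ge1}(a_k\cos k\theta+b_k\sin k\theta),\qquad c_k=\sum_{j=1}^{k-1}a_{j,k-j},
\]
and set
\[
\g=\frac12\begin{pmatrix}(\sqrt k\,a_k)_{k\ge1}\\(\sqrt k\,b_k)_{k\ge1}\end{pmatrix},\qquad
\dd=\frac12\begin{pmatrix}(\sqrt k\,\Re c_k)_{k\ge1}\\(\sqrt k\,\Im c_k)_{k\ge1}\end{pmatrix},\qquad
\g_\beta=\g+\Big(\frac\beta2-1\Big)\dd .
\]

\begin{thm}\label{thm:main}
Let $\beta>0$ and $0<\alpha<1$. Let $\gamma$ be a $C^{3+\alpha}$ Jordan curve and let $g\in C^{1+\alpha}(\gamma)$ be complex-valued. Then $K$ is trace class, $\|K\|<1$, and as $n\to\infty$,
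\begin{equation}\label{eq:main}
D_n^\beta[e^g]=\frac{Z_{n,\beta}(\T)\capa(\gamma)^{\beta n^2/2+(1-\beta/2)n}}{\sqrt{\det(I+K)}}
\exp\Big(n\frac{a_0}2+\frac2\beta\,\g_\beta^t(I+K)^{-1}\g_\beta+o(1)\Big).
\end{equation}
\end{thm}

This contains the main theorem of \cite{CJ}, Theorem 1.1 there, and has weaker hypotheses on both $\gamma$ and $g$. We do not claim that they are optimal. It is conjectured in \cite{CJ} that the curve need only have $K$ trace class, and for $\beta=2$ and $C^{5+\alpha}$ curves the condition $G\in H^{1/2}(\T)$ suffices \cite{Joh22}. Johansson and Wolfs \cite{JW} have extended the results of \cite{CJ} to include an external potential, using $C^{11+\alpha}$ regularity for the partition function. Jordan arcs are treated in \cite{CJV}.

Dividing \eqref{eq:main} by the case $g=0$ gives the relative Szeg\H{o} theorem of \cite{CJ}. For real $g$, replacing $g$ by $tg$, $t\in\R$, then gives the central limit theorem.

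\begin{cor}
Under the assumptions of Theorem \ref{thm:main}, let $\mu_g=2(1-\frac2\beta)\dd^t(I+K)^{-1}\g$ and $\sigma_g^2=\frac4\beta\g^t(I+K)^{-1}\g$. Then
\[
\frac{D_n^\beta[e^g]}{D_n^\beta[1]}=\exp\Big(n\frac{a_0}2+\mu_g+\frac{\sigma_g^2}2+o(1)\Big).
\]
If $g$ is real, $\sum_\mu g(z_\mu)-na_0/2$ converges in distribution to $\mathcal N(\mu_g,\sigma_g^2)$.
\end{cor}

Our starting point is the heuristic behind the conjecture in \cite{Joh22}. After the substitution $z_\mu=\phi(e^{\i\theta_\mu})$, the integral \eqref{eq:D} becomes a C$\beta$E expectation of the exponential of a quadratic polynomial in the normalized power sums
\[
\xi^{(n)}_k=\frac{p_k}{\sqrt k},\qquad p_k=\sum_{\mu=1}^ne^{\i k\theta_\mu}.
\]
These are asymptotically Gaussian, and the Gaussian expectation gives \eqref{eq:main}. The difficulty is uniform integrability, since $\|K\|$ may be arbitrarily close to $1$. For $\beta=2$ it is overcome in \cite{Joh22} with an upper bound for Toeplitz determinants. For general $\beta$ we prove the following estimate.

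\begin{thm}\label{thm:bound}
Let $\beta>0$, and let $t_k\ge0$ satisfy
\begin{equation}\label{eq:t}
\sup_kt_k<1,\qquad \sum_kt_k<\infty,\qquad \sup_k kt_k<\infty.
\end{equation}
Then, for the C$\beta$E with $n$ points,
\[
\sup_{n\ge1}\E\exp\Big(\frac\beta2\sum_{k\ge1}t_k|\xi_k^{(n)}|^2\Big)<\infty .
\]
\end{thm}

The reason is that, in the model of Killip and Nenciu \cite{KN}, the logarithm of the characteristic polynomial is a martingale plus one last term. The martingale is a conditional expectation of its Gaussian limit, so Jensen's inequality controls it with the sharp constant. The last term has norm exactly $\pi/\sqrt6$ in the Hardy space $H^2$, whatever the configuration.

Much of this structure is known. The martingale is used in \cite{CMN}, and Chhaibi and Najnudel \cite{CN} identified its limit as a Gaussian analytic function. The central limit theorem for the power sums was proved by Jiang and Matsumoto \cite{JM}, and Li \cite{Li} gives a direct proof of their $L^2$ convergence in the coupling that we use. We reprove these facts in a few lines, using the loop equation method of \cite{Joh98}; see \cite{Webb, Lam} for related arguments on the circle. The closest argument to ours that we know is in \cite[Section 1]{CMNN}, where Jensen's inequality and a bound on the last factor control moments of the chaos measures built from the characteristic polynomial. For $\beta\le2$, Gorbunov \cite{Gor} treats exponential moments of linear statistics by Jack polynomials. What we add is the use of the $H^2$ identity to obtain Theorem \ref{thm:bound}, and the deduction of Theorem \ref{thm:main} from it.

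Apart from textbook analysis and probability, we quote three results: the Kellogg--Warschawski theorem, the strengthened Grunsky inequality, and the Killip--Nenciu model. Section \ref{sec:prel} moves the problem to the circle. Section \ref{sec:circle}, which does not involve the curve, proves Theorem \ref{thm:bound}. Section \ref{sec:part} completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries and reduction to the circle}\label{sec:prel}

\subsection{Preliminaries}
Dilating the curve by a factor $c$ multiplies \eqref{eq:D} by $c^{\beta n(n-1)/2+n}$ and leaves $a_{kl}$ and $G$ unchanged. Adding a constant $c$ to $g$ multiplies \eqref{eq:D} by $e^{nc}$. We may therefore assume that $\capa(\gamma)=1$ and $a_0=0$.

We use two classical facts about $\phi$. By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Pom92}, $\phi$ extends to an injective function on $\{|z|\ge1\}$ that is $C^{3+\alpha}$ up to $\T$, with $\phi'\ne0$. The strengthened Grunsky inequality \cite[Section 9.4]{Pom75} states that $\|B\|<1$ for every quasicircle, in particular for $\gamma$. Since $K$ maps a real vector $(u,v)$ to the real and imaginary parts of $B(u-\i v)$, we have
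\[
\kappa:=\|K\|=\|B\|<1.
\]

The vectors on which $K$ acts have two entries for each $k\ge1$, and we write $|x_k|^2$ for the sum of their squared moduli. If $x$ is real, we identify the two entries with the real and imaginary parts of a complex number $x_k$. In this way $\xi^{(n)}$ is a real vector. Products such as $\g_\beta^tx$ are always bilinear in the real coordinates of $x$. Let $P_m$ be the projection onto the entries with $k\le m$.

Fix $s$ with $1<s<1+\alpha$. Let $\Lambda$ multiply the two entries of index $k$ by $k^{-s/2}$, and let $\cH$ be the Hilbert space of real vectors with
\[
\|x\|_{\cH}^2=\|\Lambda x\|^2=\sum_{k\ge1}k^{-s}|x_k|^2<\infty.
\]

\begin{lemma}\label{lem:reg}
The operator $A=\Lambda^{-1}K\Lambda^{-1}$ is Hilbert--Schmidt, and $\Lambda^{-1}\g_\beta\in\ell_2\oplus\ell_2$. Moreover, with absolutely convergent series,
\begin{align}
Q(\theta,\omega):=\log\Big|\frac{\phi(e^{\i\theta})-\phi(e^{\i\omega})}{e^{\i\theta}-e^{\i\omega}}\Big|&=-\Re\sum_{k,l\ge1}a_{kl}e^{-\i k\theta-\i l\omega},\label{eq:Q}\\
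G(\theta)+\Big(1-\frac\beta2\Big)Q(\theta,\theta)&=2\g_\beta^t\begin{pmatrix}(k^{-1/2}\cos k\theta)_{k\ge1}\\(k^{-1/2}\sin k\theta)_{k\ge1}\end{pmatrix},\label{eq:lin}
\end{align}
where $Q(\theta,\theta)=\log|\phi'(e^{\i\theta})|$.
\end{lemma}

\begin{proof}
For $r\ge1$ and $|\theta-\omega|<2\pi$, put $\theta_t=\omega+t(\theta-\omega)$. Then
\[
\frac{\phi(re^{\i\theta})-\phi(re^{\i\omega})}{re^{\i\theta}-re^{\i\omega}}=\frac{\int_0^1e^{\i\theta_t}\phi'(re^{\i\theta_t})\,\d t}{\int_0^1e^{\i\theta_t}\,\d t},
\]
and neither integral vanishes. Hence $Q\in C^{2+\alpha}(\T^2)$, and $Q$ is the uniform limit as $r\downarrow1$ of the real part of \eqref{eq:Grunsky} on $|z|=|w|=r$. So the right side of \eqref{eq:Q} is the Fourier series of $Q$. The space $C^{2+\alpha}(\T^2)$ is contained in the Sobolev space $H^{1+s}(\T^2)$, because $1+s<2+\alpha$. Thus
\[
\sum_{k,l\ge1}(kl)^{1+s}|a_{kl}|^2\le\sum_{k,l\ge1}(k^2+l^2)^{1+s}|a_{kl}|^2<\infty .
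\]
This says that $A$ is Hilbert--Schmidt, and it gives $\sum|a_{kl}|<\infty$ by Cauchy--Schwarz.

Setting $\omega=\theta$ in \eqref{eq:Q} gives $Q(\theta,\theta)=-\Re\sum_kc_ke^{-\i k\theta}$. So the right side of \eqref{eq:lin} is the Fourier series of the left side. This function lies in $C^{1+\alpha}(\T)\subset H^{(1+s)/2}(\T)$. Therefore $\Lambda^{-1}\g_\beta$ is square summable and the series converges absolutely.
\end{proof}

Since $\Lambda$ is Hilbert--Schmidt, $K=\Lambda A\Lambda$ is trace class. The lemma also shows that $x^tKx=(\Lambda x)^tA(\Lambda x)$ and $\g_\beta^tx$ are continuous on $\cH$, and hence so is
\[
F(x)=\exp\Big(-\frac\beta2x^tKx+2\g_\beta^tx\Big).
\]

\subsection{An expectation on the circle}
Substitute $z_\mu=\phi(e^{\i\theta_\mu})$ in \eqref{eq:D}. The integrand becomes
\[
\prod_{\mu<\nu}|e^{\i\theta_\mu}-e^{\i\theta_\nu}|^\beta\,
\exp\Big(\frac\beta2\sum_{\mu,\nu}Q(\theta_\mu,\theta_\nu)+\sum_\mu\Big[G(\theta_\mu)+\Big(1-\frac\beta2\Big)Q(\theta_\mu,\theta_\mu)\Big]\Big).
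\]
By \eqref{eq:Q}, the double sum equals $-\Re\sum_{k,l}a_{kl}\bar p_k\bar p_l=-(\xi^{(n)})^tK\xi^{(n)}$. By \eqref{eq:lin}, the single sum equals $2\g_\beta^t\xi^{(n)}$. Note that $\xi^{(n)}\in\cH$, since $|p_k|\le n$. We obtain
\begin{equation}\label{eq:reduction}
D_n^\beta[e^g]=Z_{n,\beta}(\T)\,\E F(\xi^{(n)}),
\end{equation}
where the expectation is over the C$\beta$E.

\begin{lemma}\label{lem:dom}
There are a constant $C$ and numbers $t_k\ge0$ satisfying \eqref{eq:t} such that
\[
|F(x)|\le C\exp\Big(\frac\beta2\sum_{k\ge1}t_k|x_k|^2\Big),\qquad x\in\cH.
\]
\end{lemma}

\begin{proof}
Let $\epsilon=(1-\kappa)/3$. Since $A$ is compact, there is an $m$ with $\|A-P_mAP_m\|\le\epsilon$. Then
\[
|x^tKx|\le\kappa\|P_mx\|^2+\epsilon\|x\|_\cH^2,\qquad
2|\g_\beta^tx|\le2\|\Lambda^{-1}\g_\beta\|\,\|x\|_\cH\le\frac{\beta\epsilon}2\|x\|_\cH^2+\log C
\]
for a suitable $C$. Take $t_k=\kappa\mathbf 1_{k\le m}+2\epsilon k^{-s}$.
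\end{proof}

\section{Exponential moments of the power sums}\label{sec:circle}

\subsection{A martingale and a bounded remainder}
Let $\eta,\alpha_0,\alpha_1,\dots$ be independent, rotation invariant complex random variables, where $|\eta|=1$ and $|\alpha_j|^2$ has the Beta distribution with parameters $1$ and $\beta(j+1)/2$. In particular,
\[
\E|\alpha_j|^2=\frac1{1+\beta(j+1)/2}.
\]
Define polynomials by the Szeg\H{o} recursion
\[
\Phi_0=\Phi_0^*=1,\qquad \Phi_{j+1}=z\Phi_j-\bar\alpha_j\Phi_j^*,\qquad \Phi^*_{j+1}=\Phi_j^*-\alpha_jz\Phi_j.
\]
The theorem of Killip and Nenciu states that, for each $n\ge1$,
\begin{equation}\label{eq:KN}
\Phi_{n-1}^*(z)-\eta z\Phi_{n-1}(z)=\prod_{\mu=1}^n(1-ze^{\i\theta_\mu}),
\end{equation}
where the unordered points $e^{\i\theta_\mu}$ have the law of the C$\beta$E. See \cite[Theorem 1, Propositions 4.2 and B.2]{KN}; the form used here is recorded in \cite[Section 1.2]{CN}. We use \eqref{eq:KN} to realize all the vectors $\xi^{(n)}$ on one probability space, and put $\cF_n=\sigma(\alpha_0,\dots,\alpha_{n-2})$.

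\begin{prop}\label{prop:dec}
For each $k\ge1$, $\xi_k^{(n)}$ converges in $L^2$ to a limit $\Gamma_k$ as $n\to\infty$. Moreover,
\begin{equation}\label{eq:dec}
\xi_k^{(n)}=\E[\Gamma_k\,|\,\cF_n]+\sqrt k\,r_k^{(n)},\qquad\text{where}\qquad\sum_{k\ge1}|r_k^{(n)}|^2=\frac{\pi^2}6\quad\text{almost surely.}
\end{equation}
\end{prop}

\begin{proof}
Let $w_j=z\Phi_j/\Phi_j^*$. The recursion gives
\begin{equation}\label{eq:w}
\Phi_{j+1}^*=\Phi_j^*\,(1-\alpha_jw_j),\qquad w_0=z,\qquad w_{j+1}=z\,\frac{w_j-\bar\alpha_j}{1-\alpha_jw_j}.
\end{equation}
By induction, $w_j$ is a finite Blaschke product that vanishes at $0$ and depends only on $\alpha_0,\dots,\alpha_{j-1}$. Put $\ell(u)=-\log(1-u)=\sum_{q\ge1}u^q/q$. Taking logarithms in \eqref{eq:KN}, we get
\begin{equation}\label{eq:log}
\sum_{k\ge1}\frac{p_k}kz^k=\sum_{j=0}^{n-2}\ell(\alpha_jw_j(z))+\ell(\eta w_{n-1}(z)),\qquad|z|<1.
\end{equation}
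Let $\Delta_{j,k}$ and $r_k^{(n)}$ be the coefficients of $z^k$ in $\ell(\alpha_jw_j)$ and $\ell(\eta w_{n-1})$, respectively. Then
\[
\xi_k^{(n)}=M_k^{(n)}+\sqrt k\,r_k^{(n)},\qquad M_k^{(n)}=\sqrt k\sum_{j=0}^{n-2}\Delta_{j,k}.
\]

The function $w=\eta w_{n-1}$ has modulus one on $\T$ and vanishes at $0$. Its powers are therefore orthonormal in $H^2$, as in the equality case of Littlewood's subordination theorem. Hence
\[
\sum_{k\ge1}|r_k^{(n)}|^2=\Big\|\sum_{q\ge1}\frac{w^q}q\Big\|_{H^2}^2=\sum_{q\ge1}\frac1{q^2}=\frac{\pi^2}6.
\]

Next, $\Delta_{j,k}$ is a polynomial in $\alpha_j$ without constant term, whose coefficients are bounded functions of $\alpha_0,\dots,\alpha_{j-1}$. By rotation invariance, $(M_k^{(n)})_{n\ge1}$ is a martingale with respect to $(\cF_n)$.

To bound it in $L^2$, let $m_j=\max_{|z|\le1/2}|w_j(z)|\le1/2$. The triangle inequality for the pseudohyperbolic metric gives $|u-\bar a|/|1-au|\le|u|+|a|$ for $|u|,|a|<1$. So \eqref{eq:w} implies $m_{j+1}\le(m_j+|\alpha_j|)/2$, and
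\[
\E m_{j+1}^2\le\tfrac12\E m_j^2+\tfrac12\E|\alpha_j|^2 .
\]
By induction, $\E m_j^2=O(1/j)$. Since $|\ell(u)|\le2|u|$ for $|u|\le1/2$, Cauchy's estimate gives
\[
|\Delta_{j,k}|\le2^{k+1}|\alpha_j|m_j,\qquad|r_k^{(n)}|\le2^{k+1}m_{n-1}.
\]
For fixed $k$ it follows that $r_k^{(n)}\to0$ in $L^2$ and, as $\alpha_j$ and $m_j$ are independent, that $\E|\Delta_{j,k}|^2=O(j^{-2})$. The martingale is thus bounded in $L^2$. It converges in $L^2$ to a limit $\Gamma_k$, and $M_k^{(n)}=\E[\Gamma_k\,|\,\cF_n]$.
\end{proof}

\subsection{Identifying the limit}

\begin{lemma}\label{lem:gauss}
The variables $\Re\Gamma_k$, $\Im\Gamma_k$, $k\ge1$, are independent and $\mathcal N(0,1/\beta)$-distributed.
\end{lemma}

\begin{proof}
Fix $u\in\C^m$ and $1\le k\le m$. Put
\[
f(\theta)=\Re\sum_{l=1}^m\frac{\bar u_le^{\i l\theta}}{\sqrt l},\qquad W_n=\exp\Big(\i\sum_\mu f(\theta_\mu)\Big),\qquad W(u)=\exp\Big(\i\Re\sum_{l=1}^m\bar u_l\Gamma_l\Big).
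\]
By Proposition \ref{prop:dec}, $W_n\to W(u)$ in $L^2$.

Write $\zeta_\mu=e^{\i\theta_\mu}$. The density $\rho$ of the C$\beta$E is periodic and absolutely continuous in each $\theta_\mu$, and $\partial_{\theta_\mu}\log\rho=\frac{\i\beta}2\sum_{\nu\ne\mu}\frac{\zeta_\mu+\zeta_\nu}{\zeta_\mu-\zeta_\nu}$. Symmetrizing,
\[
\sum_\mu\zeta_\mu^k\,\partial_{\theta_\mu}\log\rho=\frac{\i\beta}4\sum_{\mu\ne\nu}(\zeta_\mu+\zeta_\nu)\frac{\zeta_\mu^k-\zeta_\nu^k}{\zeta_\mu-\zeta_\nu}=\frac{\i\beta}2\Big((n-k)p_k+\sum_{j=1}^{k-1}p_jp_{k-j}\Big).
\]
Hence the identity $\sum_\mu\int\partial_{\theta_\mu}(\zeta_\mu^kW_n\rho)\,\d^n\theta=0$ reads
\[
\E\Big[W_n\Big(kp_k+\frac\beta2(n-k)p_k+\frac\beta2\sum_{j=1}^{k-1}p_jp_{k-j}+\frac\i2\sum_{l=1}^m\sqrt l\,(\bar u_lp_{k+l}-u_lp_{k-l})\Big)\Big]=0 .
\]
Here $p_0=n$, while each $p_j=\bar p_{-j}$ with $j\ne0$ is bounded in $L^2$ by Proposition \ref{prop:dec}. Dividing by $n$ and letting $n\to\infty$ leaves
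\[
\E[\Gamma_kW(u)]=\frac\i\beta u_k\,\chi(u),\qquad\text{where }\chi(u)=\E W(u).
\]
Replacing $u$ by $-u$ and conjugating gives $\E[\bar\Gamma_kW(u)]=\frac\i\beta\bar u_k\chi(u)$. Together these imply $\frac{\d}{\d t}\chi(tu)=-\frac t\beta|u|^2\chi(tu)$ for real $t$, so $\chi(u)=e^{-|u|^2/(2\beta)}$.
\end{proof}

\subsection{Jensen's inequality}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Choose $\lambda>1$ with $\lambda\sup_kt_k<1$. We apply $|a+b|^2\le\lambda|a|^2+\frac\lambda{\lambda-1}|b|^2$ to \eqref{eq:dec}, and use $|\E[\Gamma_k|\cF_n]|^2\le\E[|\Gamma_k|^2\,|\,\cF_n]$. This gives
\[
\sum_kt_k|\xi_k^{(n)}|^2\le\E\Big[\lambda\sum_kt_k|\Gamma_k|^2\,\Big|\,\cF_n\Big]+C_0,\qquad C_0=\frac\lambda{\lambda-1}\,\frac{\pi^2}6\sup_kkt_k.
\]
By Lemma \ref{lem:gauss}, the variables $\frac\beta2|\Gamma_k|^2$ are independent and exponential with mean one. So Jensen's inequality yields, for every $n$,
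\begin{equation}\label{eq:Jensen}
\E\exp\Big(\frac\beta2\sum_kt_k|\xi_k^{(n)}|^2\Big)\le e^{\beta C_0/2}\,\E\exp\Big(\frac{\beta\lambda}2\sum_kt_k|\Gamma_k|^2\Big)=e^{\beta C_0/2}\prod_{k\ge1}\frac1{1-\lambda t_k}.
\end{equation}
The product is finite by \eqref{eq:t} and the choice of $\lambda$.
\end{proof}

\section{The partition function}\label{sec:part}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:reduction}, we must find the limit of $\E F(\xi^{(n)})$. Since $\E|\Gamma_k|^2=2/\beta$ and $s>1$, the vector $\Gamma=(\Gamma_k)_{k\ge1}$ lies in $\cH$ almost surely. We also have $\E|\Gamma_k-\E[\Gamma_k|\cF_n]|^2\le2/\beta$, so \eqref{eq:dec} gives, for every $m$,
\[
\E\|\xi^{(n)}-\Gamma\|_\cH^2\le\sum_{k\le m}\E|\xi_k^{(n)}-\Gamma_k|^2+\frac4\beta\sum_{k>m}k^{-s}+\frac{\pi^2}3m^{1-s}.
\]
Letting $n\to\infty$ and then $m\to\infty$, we see that $\xi^{(n)}\to\Gamma$ in probability in $\cH$. By continuity, $F(\xi^{(n)})\to F(\Gamma)$ in probability.

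Let $(t_k)$ be as in Lemma \ref{lem:dom}. For $q>1$ close to $1$, the sequence $(qt_k)$ still satisfies \eqref{eq:t}, so $\sup_n\E|F(\xi^{(n)})|^q<\infty$ by Theorem \ref{thm:bound}. The variables $F(\xi^{(n)})$ are therefore uniformly integrable, and
\[
\lim_{n\to\infty}\E F(\xi^{(n)})=\E F(\Gamma).
\]

It remains to evaluate this Gaussian integral. Put $K_m=P_mKP_m$, so that $\|K_m\|\le\kappa<1$. The finite-dimensional Gaussian formula, which holds for complex linear terms, gives
\begin{align*}
\E F(P_m\Gamma)&=\Big(\frac\beta{2\pi}\Big)^m\int_{\R^{2m}}\exp\Big(-\frac\beta2x^t(I+K_m)x+2\g_\beta^tx\Big)\,\d x\\
&=\frac1{\sqrt{\det(I+K_m)}}\exp\Big(\frac2\beta(P_m\g_\beta)^t(I+K_m)^{-1}P_m\g_\beta\Big).
\end{align*}
Now let $m\to\infty$. On the left, $F(P_m\Gamma)\to F(\Gamma)$ almost surely. By Lemma \ref{lem:dom} this sequence is dominated by $C\exp(\frac\beta2\sum_kt_k|\Gamma_k|^2)$, which is integrable as in \eqref{eq:Jensen}. On the right, $K_m\to K$ in trace norm and $P_m\g_\beta\to\g_\beta$ in $\ell_2\oplus\ell_2$. Hence
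\[
\lim_{n\to\infty}\frac{D_n^\beta[e^g]}{Z_{n,\beta}(\T)}=\E F(\Gamma)=\frac1{\sqrt{\det(I+K)}}\exp\Big(\frac2\beta\,\g_\beta^t(I+K)^{-1}\g_\beta\Big).
\]
The limit is nonzero, so this is \eqref{eq:main} in the normalization $\capa(\gamma)=1$, $a_0=0$.
\end{proof}

\end{document}
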